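\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tG}{\widetilde G}

\begin{document}

\title[Optimal thresholds for zero forcing]{The optimal stabilization threshold\\ for zero forcing in periodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Kim and Lee proved that, under a window condition, all long cyclic quotients of a periodic graph have the same zero forcing number $z$ as the graph itself. We remove the condition and give a threshold that depends only on $z$. For $z\ge150$, every quotient of length greater than $(z-2)^2/2$ has zero forcing number $z$, and this is best possible. We also answer their question on two families by finding the exact thresholds: $k^2-k+2$ for the generalized Petersen graphs $P(n,k)$ with $k\ge6$, and $a^2+1$ for the circulants $C_n(1,a)$.
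\end{abstract}

\maketitle

\section{Introduction}

All graphs are simple and have finite degrees. Color a set $S$ of vertices of a graph $G$ black and the others white. A black vertex $x$ whose only white neighbor is $y$ may \emph{force} $y$ to become black; we write $x\to y$. The \emph{closure} $\cl(S)$ consists of the vertices that can become black after finitely many forces. If $\cl(S)=V(G)$, then $S$ is a \emph{zero forcing set}, and the least size of such a set is the \emph{zero forcing number} $\Z(G)$. This parameter comes from the minimum rank problem~\cite{AIM} and is closely related to pathwidth~\cite{Barioli13}.

A graph $\tG$ is \emph{periodic} if its vertices are partitioned into \emph{columns} $V_i$, $i\in\ZZ$, and some automorphism $\sigma$ maps each $V_i$ onto $V_{i+1}$. We write $\col(x)=i$ for $x\in V_i$. The \emph{span} $h$ is the largest value of $\lvert\col(x)-\col(y)\rvert$ on an edge $xy$. A \emph{shift by $n$} is an automorphism $\tau$ that maps each $V_i$ onto $V_{i+n}$. It need not be a power of $\sigma$.

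Let $\tG$ be connected, with finite columns and with $z=\Z(\tG)$ finite. Kim, Kim and Lee~\cite[Theorem~4.8]{KKL} proved that $\Z(\tG/\langle\tau\rangle)=z$ when $n>2h$ and $n\ge g(z-2)+h+1$, provided that $g\ge h$ satisfies the following condition.
\begin{enumerate}
\item[(W)] If a finite set $X=\cl(X)$ meets a union of $g$ consecutive columns, then some vertex of $X$ in these columns has a neighbor outside $X$.
\end{enumerate}
We show that (W) is unnecessary, that the threshold can be made independent of $g$ and $h$, and we find its optimal value for all but finitely many $z$.

\begin{mainthm}\label{thm:A}
Let $\tG$ be a connected periodic graph with finite columns, let $\tau$ be a shift by $n$, and put $G=\tG/\langle\tau\rangle$ and $z=\Z(\tG)$.
\begin{enumerate}
\item[(a)] If $z$ is infinite, then $\Z(G)\ge\lfloor n/w\rfloor$ for $n>2h$, where $w$ depends only on $\tG$ and its columns.
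\item[(b)] If $z$ is finite, then $z$ is even, and $\Z(G)=z$ for $n>z(z-1)$.
\item[(c)] If $150\le z<\infty$, then $\Z(G)=z$ for $n>(z-2)^2/2$.
\item[(d)] For every even $z\ge6$ there is an example with $n=(z-2)^2/2$ and $\Z(G)<z$.
\end{enumerate}
\end{mainthm}

In particular, $\Z(G)$ always tends to $\Z(\tG)$ as $n\to\infty$. The optimality in (c) and (d) is among bounds in terms of $z$. If (W) holds with $g$ much smaller than $z$, as it does for twisted cylinders, the bound of~\cite{KKL} remains the smaller one. For $z<150$ we do not determine the least threshold.

The proof does not follow closures of small sets, as~\cite{KKL} does. We first show that if $z$ is finite, then $\tG$ is partitioned into $z/2$ two-way infinite paths that are permuted by all shifts. We then stop a forcing process in $G$ halfway and count the black vertices that have not yet forced. This settles everything except subdivided circulants, which we treat by drawing curves on a torus.

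The same curves give exact results for two families. Let $N_k$ be the least integer such that the generalized Petersen graph $P(n,k)$ has $\Z=2k+2$ for all $n\ge N_k$. Let $N'_a$ be the least integer such that the circulant $C_n(1,a)$ has $\Z=2a$ for all $n\ge N'_a$. By~\cite[Propositions~5.5 and~7.5]{KKL}, which use constructions from~\cite{Alameda,Duong},
\begin{equation}\label{eq:known}
k^2-k+2\le N_k\le 2k^2+k+1,\qquad a^2+1\le N'_a\le 2a^2-a+1.
\end{equation}
Krishnan, Ma and Zhang~\cite{KMZ} lowered the first upper bound to $2k^2+1$ for $k\ge2$. The values $N_1,\dots,N_5=4,9,13,18,23$ and $N'_a=a^2+1$ for $2\le a\le6$ are known, partly by computer~\cite{KKL,KMZ}. Kim, Kim and Lee ask whether $N_k\le k^2+O(k)$ and $N'_a\le a^2+O(a)$. We determine all the remaining values, without a computer.

\begin{mainthm}[Theorems~\ref{thm:gp} and~\ref{thm:circ}]\label{thm:B}
We have $N_k=k^2-k+2$ for every $k\ge6$, and $N'_a=a^2+1$ for every $a\ge3$.
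\end{mainthm}

\section{Stages and Forts}

A set $X$ is \emph{stalled} if no vertex of $X$ has exactly one neighbor outside $X$. Closures are stalled. A \emph{fort}~\cite{FastHicks} is a nonempty set whose complement is stalled, so every zero forcing set meets every fort. We write $\partial X$ for the set of vertices of $X$ that have a neighbor outside $X$, and $N[x]$ for the closed neighborhood of $x$. We need two facts from~\cite[Corollary~2.8 and Lemma~3.2]{KKL}.

\begin{lemma}\label{lem:KKL}
\textup{(i)} A graph with $t$ disjoint two-way infinite paths has $\Z\ge2t$.

\textup{(ii)} Suppose that every nonzero power of $\tau$ moves every vertex to distance at least $3$, and let $\pi\colon\tG\to G$ be the quotient map. Then $\cl(\pi^{-1}(S))=\pi^{-1}(\cl(S))$ for all $S\subseteq V(G)$. In particular, $\Z(G)\le\Z(\tG)$.
\end{lemma}

\begin{definition}
Start from a zero forcing set $S$ of a finite graph and perform the forces one at a time. At any moment, let $F$ be the set of vertices that have forced, $A$ the set of other black vertices, and $U$ the set of white vertices. We call $(F,A,U)$ a \emph{stage}.
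\end{definition}

The elements of $A$ are the active vertices of~\cite{Barioli13}. A force $x\to y$ moves $y$ from $U$ to $A$ and $x$ from $A$ to $F$. Hence $|A|=|S|$, and no edge joins $F$ to $U$.

\begin{lemma}\label{lem:fort}
At every stage, neither $F$ nor $U$ contains a fort.
\end{lemma}
\begin{proof}
The set $U$ misses $S$, so it contains no fort. Suppose that $\Phi\subseteq F$ is a fort, and let $x\to y$ be the last force performed by a vertex of $\Phi$. Then $y\notin\Phi$, so $y$ has a second neighbor $x'\in\Phi$. But $x'$ forced another vertex while $y$ was white, which is impossible.
\end{proof}

\section{Tracks}\label{sec:tracks}

Until the end of Section~\ref{sec:torus}, we keep the setting of Theorem~\ref{thm:A}. For a shift $\gamma$, let $\nu(\gamma)\in\ZZ$ be the number of columns by which it shifts. Reversing the order of the columns and inverting $\sigma$ and $\tau$ does not change $G$.

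\begin{proposition}\label{prop:infinite}
If $\tG$ has a fort that lies in $w$ consecutive columns, then $\Z(\tG)$ is infinite, and $\Z(G)\ge\lfloor n/w\rfloor$ for $n>2h$.
\end{proposition}
\begin{proof}
The fort has infinitely many disjoint translates, and any $n$ consecutive columns contain $\lfloor n/w\rfloor$ disjoint ones. If $S$ is a zero forcing set of $G$, then $\pi^{-1}(S)$ meets each translate by Lemma~\ref{lem:KKL}(ii). It has exactly $|S|$ vertices in these $n$ columns.
\end{proof}

The next theorem describes all other periodic graphs. Its second step is a form of the rigidity of forcing chains studied in~\cite{Ferrero}.

\begin{theorem}\label{thm:tracks}
Suppose that $\tG$ has no finite fort. After possibly reversing the columns, there are a permutation $x\mapsto x^+$ of $V(\tG)$, with $x^+$ adjacent to $x$, and a function $T\colon V(\tG)\to\RR$ such that
\begin{enumerate}
\item[(T1)] $(\gamma x)^+=\gamma(x^+)$ and $T(\gamma x)=T(x)+\nu(\gamma)$ for every shift $\gamma$,
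\item[(T2)] $T(v)<T(x^+)$ for every $v\in N[x]\setminus\{x^+\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
A force removes the forcing vertex from the boundary of the black set and adds at most the forced vertex. So the size of the boundary never increases.

\emph{Step 1: a half of $\tG$ is a zero forcing set.}
Let $X$ and $X'$ be the closures of $\bigcup_{i\le0}V_i$ and $\bigcup_{i\ge0}V_i$. Both have finite boundary. Suppose that $v\notin X$. Since $\sigma^{-1}X\subseteq X$, we have $\sigma^jv\notin X$ for all $j\ge0$. Join $v$ to every vertex of $V_0$ by a path. For large $j$ the images of these paths under $\sigma^j$ avoid $\partial X$, so $X$ misses $V_j$. Similarly, if $X'\ne V(\tG)$, then $X'$ misses $V_{-j}$ for large $j$. If both sets are proper, then for large $j$ the set $X\cup\sigma^jX'$ is stalled and its complement is a finite fort. So we may assume $X=V(\tG)$.

\emph{Step 2: the permutation.}
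Only finitely many forces are available at any time. Performing them round by round, one at a time, we get black sets $B_0\subset B_1\subset\cdots$ with union $V(\tG)$. After discarding initial terms, we may assume that $|\partial B_i|$ is a constant $s$. Then each force $x\to y$ changes the boundary exactly by replacing $x$ with $y$. Every boundary vertex eventually leaves the boundary, so every $x\in\partial B_0\cup(V(\tG)\setminus B_0)$ forces a vertex $x^+$. This set is therefore partitioned into $s$ rays $x,x^+,x^{++},\dots$ starting in $\partial B_0$.

Let $\gamma$ be a shift, and let $i$ be large in terms of $\nu(\gamma)$. The image under $\gamma$ of each ray starts in $B_i$ and has a last vertex in $B_i$. These $s$ last vertices lie in $\partial B_i$, so they are all of $\partial B_i$. If $x$ forces at step $i$, then its successor on its image ray lies outside $B_i$, and hence equals $x^+$. Thus $(\gamma x)^+=\gamma(x^+)$ whenever $\col(x)$ exceeds a bound that depends only on $\nu(\gamma)$.

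In particular, $\sigma^{-j}((\sigma^jx)^+)$ is independent of $j$ for large $j$. We take it as the definition of $x^+$ for every $x$; this changes nothing far to the right. The new map commutes with every shift $\gamma$, because $\nu(\sigma^j\gamma\sigma^{-j})=\nu(\gamma)$. It is a permutation, because every vertex far to the right has exactly one preimage.

\emph{Step 3: the function.}
Draw an arc from $v$ to $x^+$ whenever $v\in N[x]\setminus\{x^+\}$. Far to the right, the tail of an arc becomes black before its head. Suppose that a nontrivial directed walk leads from $v$ to $\gamma v$, where $\nu(\gamma)\le0$. By translating it and conjugating $\gamma$, we may assume that it lies far to the right. Then so do its images under $\gamma^{-1},\gamma^{-2},\dots$. Hence $v,\gamma^{-1}v,\gamma^{-2}v,\dots$ become black at strictly decreasing times, which is impossible.

Give each arc the weight $\col(\text{head})-\col(\text{tail})$, and pass to orbits under the group of all shifts. We obtain a finite digraph in which every directed cycle has positive weight. This remains true after subtracting a small $\varepsilon>0$ from all weights. Shortest paths then give a shift-invariant function $\psi$ with $\psi(\text{head})-\psi(\text{tail})\le\text{weight}-\varepsilon$ on each arc. Take $T=\col-\psi$.
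\end{proof}

Put $I_x=[T(x),T(x^+))$. We call the orbits of $x\mapsto x^+$ \emph{tracks}. Since $T-\col$ is bounded, each track is a two-way infinite path whose intervals $I_x$ partition $\RR$. The finite set
\[
R_j=\{x: j\in I_x\}
\]
has one vertex on each track, and $\tau R_j=R_{j+n}$. Let $t$ be the number of tracks. An edge not of the form $xx^+$ is a \emph{rung}. By (T2), the ends of a rung have intersecting intervals, so they lie on different tracks.

\begin{corollary}\label{cor:2t}
If $\tG$ has no finite fort, then $\Z(\tG)=2t$.
\end{corollary}
\begin{proof}
The lower bound is Lemma~\ref{lem:KKL}(i). For the upper bound, color $x$ and $x^+$ black for all $x\in R_0$. The vertices $x$ with $T(x)>0$ perform the forces $x\to x^+$ in increasing order of $T(x^+)$. Indeed, each $v\in N[x]\setminus\{x^+\}$ has $T(v)<T(x^+)$ and $T(v^+)\ge T(x)>0$, so it is already black. The remaining vertices $x$ have $T(x^+)\le0$, and we perform $x^+\to x$ in decreasing order of $T(x^+)$. This is possible because each $v\in N[x^+]\setminus\{x\}$ has $T(v^+)>T(x^+)$.
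\end{proof}

\section{Tiles}\label{sec:tiles}

We now assume that $z$ is finite. By Proposition~\ref{prop:infinite} there is no finite fort, so $z=2t$.

The automorphism $\sigma$ permutes the tracks in cycles, say of lengths $t_1,\dots,t_r$. Choose a vertex $x_l$ on a track of the $l$th cycle, and take the subpath of that track from $x_l$ up to, but not including, $\sigma^{t_l}x_l$. Its translates by powers of $\sigma$ partition the tracks of the cycle, and its intervals cover an interval of length $t_l$. Since $\tG$ is connected, we can translate these $r$ paths one after another so that their union $H$ is connected. We call such a set $H$ a \emph{tile}.

Fix a tile $H$. The tiles $H_j=\sigma^jH$ partition $V(\tG)$. A track of the $l$th cycle meets exactly every $t_l$th tile, and it meets any $t$ or more consecutive tiles in a subpath. Since the ends of a rung have intersecting intervals, $\bigcup_{x\in H}I_x$ is an interval of length at most $t$. Adding a constant to $T$, we may assume that
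\begin{equation}\label{eq:tile}
I_x\subseteq[j,j+t)\ \text{ for } x\in H_j,\qquad\text{and so}\qquad R_j\subseteq H_{j-t+1}\cup\dots\cup H_j.
\end{equation}
Let $Q$ be the set of $q>0$ such that an edge joins $H_0$ to $H_q$. Then
\[
\{t_1,\dots,t_r\}\subseteq Q\subseteq\{1,\dots,t\},\qquad \gcd Q=1.
\]
Along an edge, $T$ changes by at most $t$. Hence Lemma~\ref{lem:KKL}(ii) applies as soon as $n>2t$, whatever the span is, and gives $\Z(G)\le2t$.

The following is a version of the Fine--Wilf theorem for words with one hole~\cite{BB,BBS}.

\begin{lemma}\label{lem:FW}
Let $p=\min Q$ and $q=\max Q$, and suppose that $p<q$. A union of at least $p+q$ consecutive tiles is connected, and it remains connected when any one tile is deleted.
\end{lemma}
\begin{proof}
Contract each $H_j$ to a vertex $j$, and first consider $\{0,\dots,p+q-1\}$. Let $d=\gcd(p,q)$. The edges of lengths $p$ and $q$ join each $i$ to $i+p$ modulo $p+q$. They form one cycle on each residue class modulo $d$, and each class remains connected after a deletion. For any other $q'\in Q$, the $d$ disjoint edges $\{i,i+q'\}$ with $0\le i<d$ link the classes in cycles. A deletion destroys at most one of these edges, so each class $i$ is still joined by a path to the class $i+q'$. Since $\gcd Q=1$, the claim follows. In a longer interval, each further vertex has two earlier neighbors.
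\end{proof}

If $p=q$, then $Q=\{1\}$. So in all cases, a union of at least $2t-1$ consecutive tiles is connected.

\begin{lemma}\label{lem:balanced}
Suppose that $n>2t$ and $\Z(G)<2t$. Then there is a $\tau$-invariant function $\phi\colon V(\tG)\to\{0,\frac12,1\}$ such that no edge joins the values $0$ and $1$, the set $M=\phi^{-1}(\frac12)$ consists of at most $2t$ orbits of $\tau$, and the $n$-periodic function $f(j)=\sum_{x\in R_j}\phi(x)$ on $\ZZ$ satisfies
\[
0<\min f,\qquad \max f<t,\qquad t\le\min f+\max f\le t+\tfrac12.
\]
\end{lemma}
\begin{proof}
Let $S$ be a zero forcing set of $G$ with $|S|<2t$. Start with $\phi=0$ on $G$, and raise one value by $\frac12$ at a time. First raise the vertices of $S$. For each force $x\to y$, raise $y$ to $\frac12$ and then $x$ to $1$. Finally raise all remaining values to $1$. Lifted to $\tG$, all these functions have the first two properties, and $M$ has $2t$ orbits only in the middle of a force.

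We claim that $\min f=0$ and $\max f=t$ never hold together. Suppose that $f(i)=0$ and $f(j)=t$, where $i<j<i+n$. If we are in the middle of a force, the same equalities held one step earlier, so we may assume that $M$ has fewer than $2t$ orbits. But each track has a vertex of $M$ strictly between $R_i$ and $R_j$, and another strictly between $R_j$ and $R_{i+n}$. These $2t$ vertices have $i<T<i+n$, so they lie in different orbits. This proves the claim.

Each step raises each $f(j)$ by at most $\frac12$. Take the first function with $\min f+\max f\ge t$. The sum is at most $t+\frac12$, and $\min f>0$ by the claim. If $\max f=t$, then the last step changed $(\min f,\max f)$ from $(0,t-\frac12)$ to $(\frac12,t)$. The value it raised would have been $0$ before the step and $1$ after it, which is impossible.
\end{proof}

Fix such a $\phi$. For a given $m$, let $\mu(j)$ be the number of vertices of $M$ in $W_j=H_{j-m+1}\cup\dots\cup H_j$. Each vertex lies in $m$ of the sets $W_j$, and any $n$ consecutive columns contain at most $2t$ vertices of $M$. Hence
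\begin{equation}\label{eq:mean}
\text{the mean value of $\mu$ over $\ZZ$ is at most } 2tm/n.
\end{equation}
Also, since $0<f(j)<t$, every connected set containing $R_j$ meets $M$.

\begin{proposition}\label{prop:all}
If $n>2t(2t-1)$, then $\Z(G)=2t$.
\end{proposition}
\begin{proof}
Otherwise Lemma~\ref{lem:balanced} applies. For $m=2t-1$, each $W_j$ is connected and contains $R_j$. So $\mu\ge1$ everywhere, contrary to~\eqref{eq:mean}.
\end{proof}

To do better, we show that most of the sets $W_j$ meet $M$ more than once. Call $j$ \emph{extreme} if $f(j)\le2$ or $f(j)\ge t-2$.

\begin{lemma}\label{lem:extreme}
If $t\ge5$, then at most $66t$ residues modulo $n$ are extreme.
\end{lemma}
\begin{proof}
Suppose that some index is extreme. Then $\min f\le\frac52$ and $\max f\ge t-2$ by Lemma~\ref{lem:balanced}. Choose $j_1<j_2\le j_3<j_4\le j_1+n$ such that $f(j_1),f(j_4)\le\frac52$ and $f(j_2),f(j_3)\ge t-2$, with no extreme index in $(j_1,j_2)$ or $(j_3,j_4)$.

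Let $\Theta$ be the multiset of endpoints of the intervals $I_x$ with $x\in M$. It has at most $4t$ points per period. For $j<j'$,
\[
f(j')-f(j)=\sum_{x:\ j<T(x^+)\le j'}\bigl(\phi(x^+)-\phi(x)\bigr).
\]
Each nonzero term is $\pm\frac12$ and has $x\in M$ or $x^+\in M$. So each of $(j_1,j_2]$ and $(j_3,j_4]$ contains at least $2t-9$ points of $\Theta$, and at most $18$ points per period lie elsewhere.

For any $j$, there are at least $2t-1$ tiles $H_i$ with $j-\lfloor3t/2\rfloor<i\le j+\lfloor t/2\rfloor$. Their union is connected and contains $R_j$, so it meets $M$. By~\eqref{eq:tile}, the interval $(j-3t/2,\,j+3t/2]$ contains a point of $\Theta$. If $j$ is extreme, this interval must therefore contain, modulo $n$, one of the at most $18$ other points or one of $j_1,\dots,j_4$. Each of these points accounts for at most $3t$ residues $j$, and $22\cdot3t=66t$.
\end{proof}

\begin{proposition}\label{prop:generic}
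Let $t\ge75$ and $n>2(t-1)^2$. If $\min Q\le t/2$ or $|Q|\ge3$, then $\Z(G)=2t$.
\end{proposition}
\begin{proof}
Suppose not, and take $\phi$ from Lemma~\ref{lem:balanced}.

First let $\min Q\le t/2$, and put $m=\lfloor3t/2\rfloor$. Then $W_j$ is connected, so $\mu(j)\ge1$. Suppose that $\mu(j)=1$, and let $H_i\subseteq W_j$ be the tile that meets $M$. All tracks but one avoid $M$ in $W_j$, so $\phi$ is constant on each of them there. If $Q=\{1\}$, then every track meets every tile. Looking at a tile of $W_j$ other than $H_i$, we see that these constants agree. If $|Q|\ge2$, then $\phi$ is constant on $W_j\setminus H_i$ by Lemma~\ref{lem:FW}. A track missing this set meets $H_i$ and belongs to a cycle of length greater than $t/2$, and there is at most one such track. In both cases, all but at most two vertices of $R_j$ have the same value in $\{0,1\}$, so $j$ is extreme. By~\eqref{eq:mean} and Lemma~\ref{lem:extreme},
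\[
2n-66t\le3t^2.
\]

Now let $\min Q>t/2$ and $|Q|\ge3$. Then $r=1$ and $t\in Q$. Put $m=2t$, so again $\mu\ge1$. Contracting the tracks in $W_j$ gives the circulant on $\ZZ/t\ZZ$ with generators $Q\setminus\{t\}$, which is connected and has degree at least $4$. A finite connected vertex-transitive graph of degree $d$ has connectivity at least $2d/3$~\cite{Watkins}, so this circulant is $3$-connected. If $\mu(j)\le2$, it follows that $\phi$ has the same value on all tracks that avoid $M$ in $W_j$, and $j$ is extreme. Hence
\[
3n-132t\le4t^2.
\]
For $t\ge75$, each of the two inequalities gives $n\le2(t-1)^2$.
\end{proof}

Let $C_\infty(q,t)$ and $C_n(q,t)$ be the graphs on $\ZZ$ and $\ZZ/n\ZZ$ in which $i$ is adjacent to $i\pm q$ and $i\pm t$.

\begin{lemma}\label{lem:critical}
Let $t\ge2$, and suppose that $\min Q>t/2$ and $|Q|\le2$ for every choice of tile. Then $\tG$ is obtained from $C_\infty(q,t)$, for some $q<t$ coprime to $t$, by subdividing all edges $\{i,i+t\}$ the same number of times, possibly zero. Moreover, $\sigma$ is the translation by $1$ and $\tau=\sigma^n$.
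\end{lemma}
\begin{proof}
We have $r=1$, so $H$ is a subpath of a track, and $Q=\{q,t\}$ with $t/2<q<t$ and $\gcd(q,t)=1$. Up to translation, every rung joins $u$ to $\sigma^qv$ for some $u,v\in H$. If $u\ne v$, consider the tile $H'$ that starts at the later of $u$ and $v$. The earlier one lies in $H'_{-t}$. So the rung joins translates of $H'$ whose indices differ by $t+q$ or $t-q$, and both are excluded. Hence $u=v$. Then $I_u$ meets $I_u+q$, so its length exceeds $t/2$. Only one $u\in H$ can have this property, which gives the stated form of $\tG$.

The shift $\sigma^{-n}\tau$ preserves $T$, and $T$ is injective on the vertices $\sigma^ju$ of degree $4$. So it fixes these vertices, and by (T1) it fixes all vertices.
\end{proof}

\section{Curves on the Torus}\label{sec:torus}

Let $\Lambda$ be a subgroup of finite index in $\ZZ^2$ with no vector of $\ell_\infty$-norm $1$. The square grid of the plane projects to a \emph{grid} on the torus $\RR^2/\Lambda$. For coprime $q<t$ and $n>2t$, the circulant $C_n(q,t)$ is the grid given by
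\[
\Lambda_n(q,t)=\{(\xi,\eta)\in\ZZ^2: q\xi+t\eta\equiv0\pmod n\}.
\]

\begin{definition}
A \emph{marking} of size $c$ consists of $c$ marked points, each a vertex or the midpoint of an edge, and a coloring of each component of the rest of the grid in red or blue.
\end{definition}

Around a face, the color changes at an even number of marked points. Join these in pairs by disjoint arcs inside the face. The arcs form a graph $D$ with at most $c$ vertices. The coloring extends to the complement of $D$ in the torus, with different colors on the two sides of each arc. We call the boundary components of a thin regular neighborhood of $D$ \emph{circles}. Each circle has one color and follows a closed walk in $D$. Its \emph{length} $b\ge2$ is the length of that walk.

The Euler count in the next proof is the one used for dual states of link diagrams~\cite{Turaev}.

\begin{lemma}\label{lem:torus}
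Consider a marking of size at most $c$ in which every noncontractible circle has length at least $\lambda$. One of the following holds.
\begin{enumerate}
\item[(i)] All unmarked vertices of one color lie in disks bounded by circles whose lengths $b_i$ satisfy $\sum(b_i-2)\le\max\{c,\,2c-2\lambda\}$.
\item[(ii)] Two components of $D$ contain noncontractible cycles and have at least $\lambda$ vertices each.
\end{enumerate}
In particular, if $c<2\lambda$, then \textup{(i)} holds with $\sum(b_i-2)\le c$.
\end{lemma}
\begin{proof}
The circles of either color bound a region that contains the unmarked vertices of that color and no others. If they are all contractible, then the complement of their disks is connected, so it lies inside or outside the region. The disks then contain all unmarked vertices of some color.

Suppose that a component of $D$ has $v$ vertices and $e$ arcs, and that its neighborhood has $m$ circles and genus $\epsilon\in\{0,1\}$. Then $v-e=2-2\epsilon-m$, so the circles of this component satisfy
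\begin{equation}\label{eq:euler}
\sum(b-2)=2e-2m=2v-4+4\epsilon.
\end{equation}
If all circles are contractible, the sum over all of them is at most $2c$. The circles of one color contribute at most $c$, and (i) holds.

Otherwise, the noncontractible circles cut the torus into annuli, and the neighborhood of each component lies in one annulus. Thus it has genus $0$ and has either zero or two noncontractible circles. In the second case $v\ge\lambda$ by~\eqref{eq:euler}. If two components are of this kind, (ii) holds. If only one is, its two noncontractible circles have the same color, since the circles of each color bound a region. The circles of the other color are then contractible, and by~\eqref{eq:euler} they contribute at most $2c-4-2(\lambda-2)$.
\end{proof}

A \emph{polygon} of length $b\ge2$ is a cyclic sequence of $b$ points of $\ZZ^2$, joined by segments, in which consecutive points have $\ell_\infty$-distance $1$. It \emph{encloses} the lattice points off it about which its winding number is odd. Let $\alpha$ and $\beta$ be the lengths of the ranges of $\xi+\eta$ and $\xi-\eta$ on the polygon. Since
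\begin{equation}\label{eq:norm}
|\xi+\eta|+|\xi-\eta|=2\|(\xi,\eta)\|_\infty,
\end{equation}
we have $\alpha+\beta\le b$. An enclosed point lies strictly inside both ranges, and $\xi+\eta\equiv\xi-\eta\pmod2$. So if any point is enclosed, then $\alpha,\beta\ge2$, and the number of enclosed points is at most
\begin{equation}\label{eq:area}
\Bigl\lceil\frac{(\alpha-1)(\beta-1)}2\Bigr\rceil\le\rho(b-2),\qquad\text{where }\rho(d)=\frac{d^2+4}8.
\end{equation}
For $d,d'\ge2$ we have
\begin{equation}\label{eq:convex}
\rho(d)+\rho(d')\le\rho(2)+\rho(d+d'-2)\le\rho(d+d').
\end{equation}

Suppose that only vertices are marked. Every circle can be deformed onto its walk, with the arcs straightened, without crossing an unmarked vertex. So we may take for $\lambda$ the least $\ell_\infty$-norm of a nonzero vector of $\Lambda$. A contractible circle gives a polygon of the same length that encloses a lift of each unmarked vertex in its disk.

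\begin{proposition}\label{prop:critical}
Let $\tG$ be as in the conclusion of Lemma~\ref{lem:critical}, with $t\ge75$ and $n>2(t-1)^2$. Then $\Z(G)=2t$.
\end{proposition}
\begin{proof}
Let $0<\|(\xi,\eta)\|_\infty\le t-1$. Then $q\xi+t\eta\ne0$, and $|q\xi+t\eta|\le2(t-1)^2$ unless $q=t-1$ and $(\xi,\eta)=\pm(t-1,t-1)$. Hence $\Lambda_n(q,t)$ has $\lambda\ge t$, except when
\begin{equation}\label{eq:special}
q=t-1,\qquad n=(t-1)(2t-1).
\end{equation}
In that case $\lambda=t-1$, attained only by $\pm(t-1,t-1)$.

Suppose that $G$ has a zero forcing set of size $2t-1$. Take tiles that start at the vertices of degree $4$. Contracting their images in $G$ gives $C_n(q,t)$. At a stage $(F,A,U)$, mark a vertex of $C_n(q,t)$ if its tile meets $A$. Otherwise color it red or blue according as its tile lies in $F$ or $U$. Give each edge the color of an unmarked end, or any color if it has none. The number of red vertices rises from $0$ to at least $n-2t+1$ in steps of at most one. So at some stage each color has at least $\lfloor(n-2t+1)/2\rfloor\ge t^2-3t+2$ vertices.

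In case (i) of Lemma~\ref{lem:torus}, one color would have at most $\rho(2t)=(t^2+1)/2$ vertices, by~\eqref{eq:area} and~\eqref{eq:convex}. So (ii) holds. This forces~\eqref{eq:special} and gives two disjoint noncontractible cycles, one of length $t-1$ and one of length at most $t$. The first has homotopy class $\pm(t-1,t-1)$. So does the second, because they are disjoint.

The value of $\xi-\eta$ modulo $2t-1$ divides the vertices of $C_n(t-1,t)$ into $2t-1$ \emph{diagonals}, each a single orbit of the translation by $(1,1)$. The vertices of the first cycle lie in one diagonal. Those of the second lie in at most three, since each coordinate pauses in at most one step and advances in all others. At most one marked vertex is on neither cycle. Hence some three consecutive diagonals are unmarked. Their union is connected, so their tiles all lie in $F$ or all lie in $U$.

Let $\Phi\subseteq V(G)$ consist of the vertices of degree $4$ in the middle diagonal, together with the subdivision vertices on the edges incident with them. It lies in these tiles. A vertex outside $\Phi$ with a neighbor in $\Phi$ is a vertex of degree $4$ in an adjacent diagonal. It has two neighbors in $\Phi$, one along a rung and one along a track. So $\Phi$ is a fort, contrary to Lemma~\ref{lem:fort}.
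\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:infinite} and Corollary~\ref{cor:2t}, $z$ is infinite exactly when there is a finite fort, and otherwise $z=2t$. So (a) follows from Proposition~\ref{prop:infinite}, and (b) from Proposition~\ref{prop:all}. Part (c) follows from Proposition~\ref{prop:generic}, Lemma~\ref{lem:critical} and Proposition~\ref{prop:critical}.

For (d), let $t\ge3$, $\tG=C_\infty(t-1,t)$ and $n=2(t-1)^2$, and let $\tau$ be the translation by $n$. Any $2t$ consecutive integers form a zero forcing set, and the residue classes modulo $t$ are disjoint paths, so $z=2t$. The number $2t-3$ is a unit modulo $n$, and
\[
(2t-3)(t-1)\equiv-(t-1),\qquad(2t-3)t\equiv t-2\pmod n.
\]
Hence $G\cong C_n(t-2,t-1)$, in which $2t-2$ consecutive vertices form a zero forcing set.
\end{proof}

\section{Generalized Petersen Graphs}

Fix $k\ge6$. The cubic graph $P(n,k)$ has \emph{outer edges} $u_ju_{j+1}$, \emph{inner edges} $v_jv_{j+k}$ and \emph{spokes} $u_jv_j$, where $j\in\ZZ/n\ZZ$. For a set $X$ of vertices, an edge is \emph{cut} if exactly one of its ends is in $X$. The next lemma adapts the relation between searching and cutwidth in cubic graphs~\cite{MS}.

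\begin{lemma}\label{lem:chain}
Given a zero forcing set of a finite cubic graph, there is a chain of vertex sets from $\emptyset$ to the whole graph in which each step adds one vertex or two adjacent vertices, with the following property. For each member $X$ there is a stage $(F,A,U)$ with $F\subseteq X\subseteq F\cup A$ such that the cut edges can be assigned distinct ends in $A$.
\end{lemma}
\begin{proof}
Paint the edges one at a time. Before a force $x\to y$, paint the unpainted edges at $x$ other than $xy$. Then paint $xy$ and perform the force. After the last force, paint the remaining edges. At all times the edges at $F$ are painted and those at $U$ are not. Let $X$ be the set of vertices with at least two painted edges. An unpainted cut edge is the only unpainted edge at its end in $X$. A painted cut edge is the only painted edge at its end outside $X$. These ends are distinct and lie in $A$.
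\end{proof}

Suppose that $P(n,k)$ has a zero forcing set of size $2k+1$, and take this chain. For a member $X$, call the vertices of $X$ red and the others blue. Let $c_o$, $c_i$ and $c_s$ count the cut outer edges, inner edges and spokes. Then $c_o$ and $c_i$ are even, and
\begin{equation}\label{eq:cut}
c_o+c_i+c_s\le2k+1.
\end{equation}
In each of the next two proofs we derive a contradiction from this.

\begin{proposition}\label{prop:gp1}
If $n\ge k^2-k+2$ and $n\ne k^2$, then $\Z(P(n,k))\ge2k+2$.
\end{proposition}
\begin{proof}
Choose $X$ with $|X|\in\{n-1,n\}$. In the grid $C_n(1,k)$, give the horizontal half-edges at $j$ the color of $u_j$, and the vertical half-edges the color of $v_j$. Mark the midpoints of the cut outer and inner edges, and mark $j$ if its spoke is cut. Each color has at least $L=(n-1-c_s)/2>0$ unmarked vertices. In particular, $c_o\ge2$.

The colors alternate around a marked vertex, so an arc leaves it into each of the four faces. Hence a circle crosses exactly one half-edge each time it passes a marked point, and a circle of length $b$ crosses the grid exactly $b$ times.

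If $0<|\xi|+|\eta|\le k$, then $|\xi+k\eta|$ lies in $\{1,\dots,k^2-k+1\}\cup\{k^2\}$ and is not divisible by $n$. So noncontractible circles have length at least $k+1$. A lift of a contractible circle crosses each grid line through an interior lattice point at least twice. Its length is even, say $2d+2$, and so it surrounds at most $\lfloor(d+1)^2/4\rfloor$ lattice points. This function of the integer $d$ is convex and vanishes at $0$, so it is superadditive. Lemma~\ref{lem:torus} with $c=2k+1$ gives $L\le\lfloor(k+1)^2/4\rfloor$, that is,
\begin{equation}\label{eq:spokes}
c_s\ge n-1-2\lfloor(k+1)^2/4\rfloor.
\end{equation}
For $k\ge8$ the right side is at least $(k^2-4k+1)/2>2k$, contrary to~\eqref{eq:cut} and $c_o\ge2$. For $k=7$ we get $c_o+c_i\le4$, and for $k=6$ we get $c_o+c_i\le6$.

For these cases, let $m_1$ and $m_2$ be the largest numbers of red and of blue vertices in a set $\{v_j,\dots,v_{j+k-1}\}$. Both are positive. As $j$ goes once around, the number of red vertices in this set changes $c_i$ times, by one each time. Hence $m_1+m_2\le k+c_i/2$.

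The red outer vertices form $c_o/2$ paths. Divide each into pieces of $k$ vertices and at most one shorter piece. A piece contains at most $m_1$ unmarked indices, so there are at least $L/m_1-c_o/2$ pieces of $k$ vertices. Each of them has at least $k-m_1$ cut spokes. The same holds for blue, so
\[
c_s\ge\theta(m_1)+\theta(m_2),\qquad\text{where }\theta(m)=(k-m)(L/m-c_o/2).
\]
The function $\theta$ is convex. In each case of the table below, both of its factors are positive and decreasing for $0<m\le\bar m=k/2+c_i/4$. Therefore $c_s\ge2\theta(\bar m)$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc|ccc}
k&6&6&6&6&6&6&7&7&7\\
c_o,c_i&2,0&2,2&2,4&4,0&4,2&6,0&2,0&2,2&4,0\\\hline
c_s\le&11&9&7&9&7&7&13&11&11\\
L\ge&10&11&12&11&12&12&15&16&16\\
2\theta(\bar m)\ge&14&\frac{75}7&8&10&\frac{50}7&6&23&18&18
\end{array}
\]
Only the case $k=6$, $c_o=6$, $c_i=0$ survives. There~\eqref{eq:spokes} gives $c_s=7$ and $n=32$. The two inner cycles of $P(32,6)$ are monochromatic and have different colors. So each of the $32$ paths $v_ju_ju_{j+1}v_{j+1}$ has a cut edge, and $32\le c_o+2c_s=20$, a contradiction.
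\end{proof}

\begin{proposition}\label{prop:gp2}
$\Z(P(k^2,k))\ge2k+2$.
\end{proposition}
\begin{proof}
Group the indices into classes modulo $k$. Each class has one inner cycle and $k$ outer vertices. Let $y_l$ be the number of red outer vertices in class $l$. The outer edges match consecutive classes, so $c_o\ge2(\max y-\min y)$. If $0<y_l<k$, then class $l$ has a cut spoke or a cut inner edge. If $2\le y_l\le k-2$, it has at least two.

Take the last $X$ in the chain with $\min y+\max y\le k$. A step of the chain raises at most two of the $y_l$, by one each. So either the sum is $k$, or it is $k-1$ and the next step raises both the minimum and the maximum. In the second case, only one class attains the minimum. If $\min y\ge2$, then every class has two cut edges and $c_o\ge2$, contrary to~\eqref{eq:cut}. If $(\min y,\max y)$ is $(1,k-1)$, $(1,k-2)$ or $(0,k-1)$, then there are at least $3k-4$, $4k-7$ or $3k-3$ cut edges, respectively. These numbers exceed $2k+1$. Hence $\min y=0$ and $\max y=k$.

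Fix a class with $y_l=0$ and a class with $y_l=k$. They divide the outer cycle into $2k$ paths, each with an odd number of cut edges. By~\eqref{eq:cut}, each path has exactly one, $c_i=0$, and $c_s\le1$. Thus the inner cycles are monochromatic. Reading their colors along $k$ consecutive indices that start in the first class and have no cut spoke, we see that those of each color are cyclically consecutive. So three classes $l-1,l,l+1$ have inner cycles of the same color.

The cut outer edges are assigned $2k$ vertices of $A$. The remaining vertex $x^*$ of $A$ is an end of the cut spoke, if there is one. For $j\equiv l\pmod k$, let $\Phi_j=\{v_{j-1},v_j,v_{j+1},u_j\}$. If the index of $x^*$ is not $j-1$, $j$ or $j+1$, then these three spokes are not cut, and neither is an outer edge at $u_j$. So $\Phi_j$ is monochromatic and misses $A$. Hence the union $\Phi$ of some $k-1$ of the sets $\Phi_j$ lies in $F$ or in $U$.

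The vertices outside $\Phi$ with a neighbor in $\Phi$ are the $u_{j\pm1}$ for the chosen $j$, and the three inner vertices of the omitted set. Each has two neighbors in $\Phi$. So $\Phi$ is a fort, contrary to Lemma~\ref{lem:fort}.
\end{proof}

\begin{theorem}\label{thm:gp}
For $k\ge6$ and $n\ge k^2-k+2$, we have $\Z(P(n,k))=2k+2$. Moreover, $N_k=k^2-k+2$.
\end{theorem}
\begin{proof}
Combine Propositions~\ref{prop:gp1} and~\ref{prop:gp2} with the bound $\Z(P(n,k))\le2k+2$ of~\cite[Theorem~2.2]{Alameda} and with~\eqref{eq:known}.
\end{proof}

\section{Circulants}

For $C_n(1,a)$ with $n$ near $a^2$, the area estimate~\eqref{eq:area} leaves no room. We therefore stop in the middle of a force and examine the polygons that nearly attain the estimate.

\begin{theorem}\label{thm:circ}
For $a\ge3$ and $n\ge a^2+1$, we have $\Z(C_n(1,a))=2a$. Moreover, $N'_a=a^2+1$.
\end{theorem}
\begin{proof}
Any $2a$ consecutive vertices form a zero forcing set. By~\eqref{eq:known}, it remains to exclude one of size $2a-1$. Since $a^2<n$ and $a^2+a<2n$, every nonzero vector of $\Lambda=\Lambda_n(1,a)$ with $\ell_\infty$-norm at most $a$ is one of
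\begin{equation}\label{eq:short}
\pm(a,-1),\qquad\pm(n-a^2,a).
\end{equation}

Consider a stage $(F,A,U)$ with $|A|=2a-1$, and let $x\to y$ be the next force. Color $F\cup\{x\}$ red and $U$ blue, and mark $A\setminus\{x\}$ and the midpoint of $xy$. This extends to a marking of size $2a-1$. There are $n-2a+2\ge(a-1)^2+2$ unmarked vertices, and the number of red ones rises by one at each stage. So we can choose the stage such that each color has at least $L=\lfloor(a-1)^2/2\rfloor+1$ vertices.

In a walk of $D$ we may replace the midpoint by either $x$ or $y$, and consecutive points still share a face. So Lemma~\ref{lem:torus} applies with $\lambda=a$, and (i) holds. Say that the disks contain the red vertices; the other case is symmetric. Replacing the midpoint by $y$, we obtain polygons with $\sum(b_i-2)\le2a-1$ that together enclose a lift of every red vertex. Their points project to at most $2a-1$ vertices, none of them red. If a polygon repeats a point of $\ZZ^2$, we split it into two at that point. This preserves these properties, so we may assume that no polygon repeats a point.

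If two or more of the polygons enclose points, then by~\eqref{eq:area} and~\eqref{eq:convex} the number of red vertices is at most
\[
\rho(2)+\rho(2a-3)=\frac{(a-1)(a-2)}2+\frac{13}8<L.
\]
So a single polygon, of length $b\le2a+1$, encloses at least $L$ points. By~\eqref{eq:area}, its ranges satisfy $(\alpha-1)(\beta-1)\ge2L-1\ge(a-1)^2$. Hence
\[
2a\le\alpha+\beta\le b\le2a+1,
\]
and $\alpha+\beta=2a$ only if $\alpha=\beta=a$.

At least $b-(2a-1)\ge1$ pairs of points of this polygon are congruent modulo $\Lambda$. By~\eqref{eq:norm}, the difference of such a pair has norm at most $a$, so it appears in~\eqref{eq:short}. The first kind of difference requires $\beta\ge a+1$, and the second requires $\alpha\ge a+1$. Therefore $\alpha+\beta=b=2a+1$, there are at least two such pairs, and they all have the same difference $(\xi,\eta)$ up to sign.

Finally, $(\alpha-|\xi+\eta|)+(\beta-|\xi-\eta|)=1$ by~\eqref{eq:norm}. So for the first point of such a pair, one of the two diagonal coordinates is determined, and the other has two consecutive possible values. The diagonal coordinates of a lattice point have the same parity, so there is only one such pair, a contradiction.
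\end{proof}

Theorem~\ref{thm:A}(c) does not extend to $z=6$, since $\Z(C_9(1,3))=5$~\cite[Theorem~4.12]{Duong}. This leaves finitely many values of $z$.

\medskip
\noindent\textbf{Question.}
Does the conclusion of Theorem~\ref{thm:A}(c) hold for every even $z\ge8$?

\begin{thebibliography}{99}

\bibitem{AIM} AIM Minimum Rank--Special Graphs Work Group, \emph{Zero forcing sets and the minimum rank of graphs}, Linear Algebra Appl. \textbf{428} (2008), 1628--1648.

\bibitem{Alameda} J.~S. Alameda et al., \emph{Families of graphs with maximum nullity equal to zero forcing number}, Spec. Matrices \textbf{6} (2018), 56--67.

\bibitem{Barioli13} F. Barioli et al., \emph{Parameters related to tree-width, zero forcing, and maximum nullity of a graph}, J. Graph Theory \textbf{72} (2013), 146--177.

\bibitem{BB} J. Berstel and L. Boasson, \emph{Partial words and a theorem of Fine and Wilf}, Theoret. Comput. Sci. \textbf{218} (1999), 135--141.

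\bibitem{BBS} F. Blanchet-Sadri, D. Bal, and G. Sisodia, \emph{Graph connectivity, partial words, and a theorem of Fine and Wilf}, Inform. and Comput. \textbf{206} (2008).

\bibitem{Duong} L. Duong, B.~K. Kroschel, M. Riddell, K.~N. Vander Meulen, and A. Van Tuyl, \emph{Maximum nullity and zero forcing of circulant graphs}, Spec. Matrices \textbf{8} (2020); arXiv:1906.03079.

\bibitem{FastHicks} C.~C. Fast and I.~V. Hicks, \emph{Effects of vertex degrees on the zero-forcing number and propagation time of a graph}, Discrete Appl. Math. \textbf{250} (2018), 215--226.

\bibitem{Ferrero} D. Ferrero et al., \emph{Rigid linkages and partial zero forcing}, Electron. J. Combin. \textbf{26} (2019).

\bibitem{KKL} Y.~H. Kim, Y. Kim, and B. Lee, \emph{Stabilization of zero forcing numbers of finite quotients of periodic graphs}, arXiv:2611.13244 (2026).

\bibitem{KMZ} A. Krishnan, H. Ma, and W. Zhang, \emph{Zero forcing in generalized Petersen graphs: improved stabilization and sharp small-step thresholds}, arXiv:2610.24059 (2026).

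\bibitem{MS} F. Makedon and I.~H. Sudborough, \emph{On minimizing width in linear layouts}, Discrete Appl. Math. \textbf{23} (1989), 243--265.

\bibitem{Turaev} V.~G. Turaev, \emph{A simple proof of the Murasugi and Kauffman theorems on alternating links}, Enseign. Math. \textbf{33} (1987), 203--225.

\bibitem{Watkins} M.~E. Watkins, \emph{Connectivity of transitive graphs}, J. Combin. Theory \textbf{8} (1970), 23--29.

\end{thebibliography}

\end{document}
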